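\documentclass[12pt]{amsart}

\usepackage{enumerate, amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
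\newcommand{\cU}{\mathcal{U}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rh}{\mathrm{h}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\cHom}{\mathcal{H}\mathit{om}}
\newcommand{\cEnd}{\mathcal{E}\mathit{nd}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ch}{ch}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tt arXiv:#1}}}
\newcommand{\df}[1]{{\bf \textsf{#1}}}

\title{Brauer classes on double planes and nets of cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a complex K3 surface of degree $2$ and Picard rank $1$, the Brauer classes of order $3$ fall into three types. One type comes from K3 surfaces of degree $18$ and another from cubic fourfolds. We construct all classes of the remaining type. Up to sign, they correspond bijectively to the ways of writing the branch sextic as $h^3+Sh+T$, where $h$ is a conic and $S,T$ are the Aronhold invariants of a net of plane cubics. We deduce that the moduli space for this type is rational, and that a general ternary sextic has exactly $3^{10}(3^{10}-1)/2$ inequivalent expressions of this form.
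\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a ternary sextic form over $\bC$ defining a smooth curve, and let $X$ be the K3 surface $z^2=F(x)$, with its polarization $H$ of degree $2$. Suppose that $\Pic(X)=\bZ H$. Van Geemen \cite{vG} sorted the elements of order $2$ in $\Br(X)$ into three types and related each type to a construction in projective geometry. McKinnie, Sawon, Tanimoto and V\'arilly-Alvarado \cite{MSTV} extended the classification to odd primes and took up the problem of realizing the resulting types geometrically. For the prime $3$, a nonzero class is represented by a unique $b\in \rH^2(X;\bZ/3)$ orthogonal to $H$, and its \df{type} is $b^2\in\{1,0,-1\}$. Type $1$ comes from K3 surfaces of degree $18$ (see \cite[\S 3.3]{MSTV} and also \cite{GG}). Type $0$ comes from cubic fourfolds of discriminant $18$ \cite{AHTV}, and was used in \cite{BV} to obstruct the Hasse principle. For type $-1$ there is no associated K3 surface or cubic fourfold (Remark~\ref{rmk:types}), and to our knowledge no construction of the general such class has been given.

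A different supply of Brauer classes of order $3$ is provided by plane cubics. The Jacobian of a smooth cubic $f$ has the equation $w^2=h^3+S(f)h+T(f)$, where $S$ and $T$ are the Aronhold invariants, and it carries a Brauer class determined by $f$; see \cite{kuo, fisher} for explicit algebras and \cite{DG} for genus $1$ fibrations over surfaces. Domokos and Drensky \cite{DD} showed that the same equation is the only relation among the semi-invariants of three $3\times 3$ matrices, and the orbits of such triples are described in terms of genus $1$ curves in \cite{BH}. If $f$ moves in a net with parameters $x_0,x_1,x_2$, and $h$ is replaced by a quadratic form in $x$, then the right side of the equation becomes a ternary sextic. The pair $(f,h)$ has $36$ coefficients and is acted on by a group of dimension $17$. This leaves $19$ moduli, which is the number of moduli of $X$.

We prove that these pairs solve the realization problem for type $-1$, and so settle the last case of order $3$ and degree $2$. For every $X$ of Picard rank $1$, the subgroups of $\Br(X)$ of order $3$ and type $-1$ are in bijection with the equivalence classes of expressions
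\[
F=h^3+S(f)h+T(f)
\]
(Theorem~\ref{thm:main}). In particular, there are exactly $1{,}743{,}362{,}676$ equivalence classes. We also show that the moduli space of K3 surfaces of degree $2$ with a subgroup of this type is rational (Theorem~\ref{thm:rational}). To recover $(f,h)$ from a Brauer class we follow Mukai's method of rigid bundles \cite{mukai1, mukai2}, using Yoshioka's existence theorem for twisted sheaves \cite{yoshioka}. The usual vanishing theorems are not needed here, because a nonzero map between twisted bundles of rank $3$ is automatically injective.

\section{Invariant theory of $3\otimes 3\otimes 3$} \label{sec:333}

We work over $\bC$. Let $S$ and $T$ be the $\SL_3$-invariants of degrees $4$ and $6$ of a cubic form in $y=(y_0,y_1,y_2)$, scaled so that their values on $m(y_0^3+y_1^3+y_2^3)+ny_0y_1y_2$ are
\begin{align} \label{eqn:ST}
S=-27n(n^3-216m^3), \qquad T=54(n^6+540m^3n^3-5832m^6).
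\end{align}

Let $R$ be the space of triples $\phi=(\phi_0,\phi_1,\phi_2)$ of $3\times 3$ matrices. Write $\phi(y)=\sum y_i\phi_i$ and $f_\phi(y)=\det\phi(y)$. The group $G=(\GL_3\times\GL_3)/\bG_m$ acts on $R$ by $\phi\mapsto g_2\phi g_1^{-1}$. Let $G_0$ be the kernel of the character $\det(g_2)/\det(g_1)$; it is the image of $\SL_3\times\SL_3$. A $G_0$-invariant of degree $3k$ transforms under $G$ by the $k$th power of this character. A third copy of $\GL_3$ acts by substitution in $y$, and commutes with $G$.

\begin{theorem}[Domokos--Drensky \cite{DD}] \label{thm:DD}
The ring $\bC[R]^{G_0}$ is generated by the $10$ coefficients of $f_\phi$ and two elements $h_\phi$, $w_\phi$ of degrees $6$ and $9$ which are invariant under the third copy of $\SL_3$. For a suitable scaling of these two elements, the ideal of relations is generated by
\begin{align} \label{eqn:relation}
w_\phi^2=h_\phi^3+S(f_\phi)h_\phi+T(f_\phi).
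\end{align}
\end{theorem}

Our constants differ from those of \cite{DD}. They can be checked on the triples
\begin{align} \label{eqn:cartan}
\phi(y)=\begin{pmatrix} ay_0 & by_2 & cy_1\\ cy_2 & ay_1 & by_0\\ by_1 & cy_0 & ay_2\end{pmatrix},
\end{align}
for which $m=-abc$, $n=a^3+b^3+c^3$, and
\[
h_\phi=3n^2-36(a^3b^3+b^3c^3+c^3a^3),\qquad w_\phi=108(a^3-b^3)(b^3-c^3)(c^3-a^3).
\]
Here \eqref{eqn:relation} is the formula for the discriminant of the polynomial with roots $a^3,b^3,c^3$.

Let $Z\subset\bA^{12}$ be the hypersurface \eqref{eqn:relation}, and let $\pi\colon R\to Z$ be the quotient map $\phi\mapsto(f_\phi,h_\phi,w_\phi)$. The group $G/G_0=\bG_m$ acts on $Z$ with weights $1,2,3$ on $f,h,w$. By homogeneity, for $g\in\GL_3$ we have
\begin{align} \label{eqn:subst}
\pi(\phi\circ g)=\big(f_\phi\circ g,\ \det(g)^2h_\phi,\ \det(g)^3w_\phi\big).
\end{align}
By continuity this holds for singular $g$ too. So $w_\phi=0$ if the $\phi_i$ are linearly dependent.

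\begin{lemma} \label{lem:transpose}
Transposing the three matrices fixes $f_\phi$ and $h_\phi$, and changes the sign of $w_\phi$.
\end{lemma}

\begin{proof}
The claim for $f_\phi$ is clear. Ternary cubics have no invariants of degree $1$, $2$ or $3$. So by Theorem~\ref{thm:DD}, $h_\phi$ and $w_\phi$ span the $\SL_3\times\SL_3\times\SL_3$-invariants of their degrees, and transposition multiplies each of them by a scalar. We find the scalars from \eqref{eqn:cartan}, where transposition exchanges $b$ and $c$.
\end{proof}

A triple is a representation of the Kronecker quiver with $3$ arrows, and we recall some facts from \cite{king}. The triple $\phi$ is \df{stable} if $\dim\sum_i\phi_i(U)>\dim U$ for every proper nonzero subspace $U$. The weak inequalities hold if and only if $\pi(\phi)\ne 0$. A direct sum of stable triples of square matrices has a closed $G_0$-orbit. The stable triples form an open set $R^{\rm s}=\pi^{-1}(Z^{\rm s})$, and $R^{\rm s}$ is a $G$-torsor over the smooth variety $M=Z^{\rm s}/\bG_m$. In particular, $Z^{\rm s}\to M$ is a $\bG_m$-torsor.

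\begin{lemma} \label{lem:stable}
\begin{enumerate}[\rm (a)]
\item If $f_\phi$ is irreducible, then $\phi$ is stable.
\item $Z^{\rm s}$ is the smooth locus of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\phi$ is not stable, then either $\pi(\phi)=0$, or $\phi$ is block triangular in suitable bases. So $Z\setminus Z^{\rm s}$ is the image of the linear space of block diagonal triples with blocks of sizes $1$ and $2$. This gives (a).

For (b), we know that $Z^{\rm s}$ is smooth. The singular locus is closed, so it is enough to show that $Z$ is singular at $\pi(\phi)$ for a general block diagonal $\phi$. Both blocks are then stable, so the $G_0$-orbit of $\phi$ is closed. Its stabilizer is the group $\bG_m$ which rescales one block of the source and of the target. Apart from the weight $0$, this group has weights $1$ and $-1$. Each of them has multiplicity $6$ on $R$ and multiplicity $4$ on the Lie algebra of $G_0$, and hence multiplicity $2$ on the normal space to the orbit. By Luna's slice theorem \cite{luna}, near $\pi(\phi)$ the variety $Z$ is \'etale locally the product of an affine space and the cone of $2\times2$ matrices of rank $\le 1$, with $\pi(\phi)$ lying over the vertex. This is a singular point.
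\end{proof}

Giving a $G$-torsor amounts to giving two rank $3$ bundles twisted by the same Brauer class, up to tensoring both with the same line bundle. Let $\alpha_M\in\Br(M)$ and $\cE_M,\cF_M$ be the class and the twisted bundles attached to $R^{\rm s}\to M$. They come with three universal maps $\cE_M\to\cF_M$. The line bundle $\cL=\det\cF_M\otimes(\det\cE_M)^{-1}$ is untwisted, and functions of weight $k$ on $Z^{\rm s}$ are sections of $\cL^k$.

\begin{lemma} \label{lem:K-theory}
In the Grothendieck group of vector bundles on $M$, we have
\[
3[\cHom(\cE_M,\cF_M)]-[\cEnd(\cE_M)]-[\cEnd(\cF_M)]+[\cO]=10[\cL]+[\cL^2]+[\cL^3]-[\cL^6]-[\cO].
\]
\end{lemma}

\begin{proof}
Both sides are the class of the tangent bundle $\cT_M$. The torsor $R^{\rm s}\to M$ gives the exact sequence
\[
0\to\cO\to\cEnd(\cE_M)\oplus\cEnd(\cF_M)\to\cHom(\cE_M,\cF_M)^{\oplus 3}\to\cT_M\to 0.
\]
On the other hand, the tangent bundle of $Z^{\rm s}$ descends to an extension of $\cT_M$ by $\cO$. This extension is the kernel of the surjection $\cL^{\oplus 10}\oplus\cL^2\oplus\cL^3\to\cL^6$ given by the differential of \eqref{eqn:relation}.
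\end{proof}

\section{Generalities on twisted sheaves on a double plane} \label{sec:twisted}

We refer to \cite{caldararu} for the basic properties of twisted sheaves.

Let $F(x_0,x_1,x_2)$ be a sextic form defining a smooth curve, and let $X\subset\bP(1,1,1,3)$ be the surface $z^2=F$. Put $H=c_1(\cO_X(1))$ and let $\iota$ be the involution $z\mapsto -z$. The sections of $\cO_X(1)$ and $\cO_X(2)$ are the linear and quadratic forms in $x$, while $\rH^0(X;\cO_X(3))$ is spanned by the cubic forms and $z$.

Let $\Lambda\subset\rH^2(X;\bZ)$ be the orthogonal complement of $H$, and set $P(X)=\Lambda/3\Lambda$. Since $H^2=2$, we have an orthogonal decomposition
\[
\rH^2(X;\bZ/3)=P(X)\oplus\bF_3H.
\]
The \df{type} of a nonzero $b\in P(X)$, or of the line that it spans, is $b^2\in\bF_3$. As $X/\iota=\bP^2$, the involution acts by $-1$ on $\Lambda$ and on $P(X)$. If $\Pic(X)=\bZ H$, then the Kummer sequence identifies $P(X)$ with $\Br(X)[3]$.

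\begin{lemma} \label{lem:count}
There are $3^{10}(3^{10}-1)/2$ lines of type $-1$ in $P(X)$.
\end{lemma}

\begin{proof}
This count is in \cite[\S 2]{MSTV}; we repeat it to fix the labeling. The lattice $\Lambda$ is the sum of $\langle-2\rangle$ and a lattice of rank $20$ and determinant $1$. So the form on $P(X)$ is $t^2+Q$, where $Q$ is a sum of $10$ hyperbolic planes. The form $Q$ takes each nonzero value $3^{19}-3^9$ times. Since $-1-t^2\neq0$ for all $t\in\bF_3$, there are $3^{20}-3^{10}$ vectors of type $-1$.
\end{proof}

\begin{remark} \label{rmk:types}
Lift $b$ to $\Lambda$, and let $\Lambda_b\subset\Lambda$ be the sublattice of vectors whose product with $b$ is divisible by $3$. Its discriminant group has order $18$. If the type is nonzero, then the $3$-part of this group is cyclic, generated by $b/3$, whose square is $b^2/9$. For the primitive lattice of a K3 surface of degree $18$, the $3$-part has a generator of square $-2/9$, which forces type $1$. For a cubic fourfold of discriminant $18$, the discriminant group is $\bZ/3\times\bZ/6$, which forces type $0$. So type $-1$ arises from neither.
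\end{remark}

Let $\alpha\in\Br(X)$. Since $\rH^3(X;\bZ)=0$, a cocycle for $\alpha$ is the coboundary of a cochain of continuous functions. Choosing such a cochain turns all $\alpha$-twisted bundles into topological vector bundles, and another choice tensors all of them with one topological line bundle. So for an $\alpha$-twisted bundle $\cE$ of rank $3$, the class $\bar c_1(\cE)\in\rH^2(X;\bZ/3)$ and the integer
\[
\Delta(\cE)=6c_2(\cE)-2c_1(\cE)^2=c_2(\cEnd(\cE))
\]
are well-defined. The class $\bar c_1(\cE)$ is the obstruction to lifting $\bP(\cE)$ to an $\SL_3$-bundle, and we choose signs so that its image in $\Br(X)$ is $\alpha$. Clearly
\begin{align} \label{eqn:congruence}
\Delta(\cE)\equiv\bar c_1(\cE)^2 \pmod 3.
\end{align}
Let $\cF$ be a second $\alpha$-twisted bundle of rank $3$, and let $D$ be the class of the line bundle $\det\cF\otimes(\det\cE)^{-1}$. From $6\ch_2=c_1^2-\Delta$ and Riemann--Roch, we get
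\begin{align} \label{eqn:RR}
\chi(\cE,\cF)-18=\ch_2(\cHom(\cE,\cF))=\tfrac12\big(D^2-\Delta(\cE)-\Delta(\cF)\big).
\end{align}

\begin{lemma} \label{lem:division}
Suppose that $\alpha$ has order $3$, and let $\cE,\cF$ be $\alpha$-twisted bundles of rank $3$.
\begin{enumerate}[\rm (a)]
\item Every nonzero map $\cE\to\cF$ has nonzero determinant.
\item $\dim\Hom(\cE,\cF)\le\rh^0(X;\det\cF\otimes(\det\cE)^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $r>0$ be the rank of the image. On a dense open set, the determinant of the image is an $r\alpha$-twisted line bundle, so $r\alpha$ vanishes there. Since $\Br(X)\to\Br(\bC(X))$ is injective, $r\alpha=0$, and so $r=3$.

(b) By (a), the coordinates of the determinant are cubic forms on $\Hom(\cE,\cF)$ whose only common zero is the origin. So their number is at least the dimension of this space.
\end{proof}

We will use the following existence theorem. It is \cite[Theorem 3.16]{yoshioka}, written in terms of the twisted Mukai vectors of \cite{HS}.

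\begin{theorem}[Yoshioka] \label{thm:yoshioka}
Suppose that $\Pic(X)=\bZ H$. Pick $b\in\rH^2(X;\bZ)$ and let $\alpha$ be its image in $\Br(X)[3]$. An $\alpha$-twisted sheaf of rank $r$ has a Mukai vector $(r,c,s)\in\bZ\oplus\rH^2(X;\bZ)\oplus\bZ$ with $c-rb/3\in\bQ H$. For sheaves $\cE,\cF$ with Mukai vectors $(r,c,s)$ and $(r',c',s')$, we have
\[
\chi(\cE,\cF)=rs'+r's-c\cdot c',\qquad c_1(\mathrm{R}\cHom(\cE,\cF))=rc'-r'c.
\]
Every integral vector with $r>0$, $c-rb/3\in\bQ H$ and $c^2-2rs=-2$ is the Mukai vector of a torsion-free $\alpha$-twisted sheaf.
\end{theorem}

\begin{corollary} \label{cor:pair}
Suppose that $\Pic(X)=\bZ H$ and that $\alpha$ has order $3$ and type $-1$. Then there are $\alpha$-twisted bundles $\cE,\cF$ of rank $3$ with $\det\cF\otimes(\det\cE)^{-1}\cong\cO_X(1)$ and $\dim\Hom(\cE,\cF)=3$.
\end{corollary}

\begin{proof}
Represent $\alpha$ by $b\in\Lambda$. The integer $b^2$ is even and congruent to $-1$ modulo $3$, so $s=(b^2+4)/6$ is an integer. The vectors
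\[
(3,\ b+H,\ s),\qquad (3,\ b+2H,\ s+1)
\]
satisfy the conditions of Theorem~\ref{thm:yoshioka}. Let $\cE_0,\cF_0$ be torsion-free twisted sheaves with these Mukai vectors. Then
\[
\chi(\cE_0,\cF_0)=6s+3-(b^2+4)=3.
\]
The double duals $\cE,\cF$ are locally free because $X$ is a smooth surface. We have $c_1(\cHom(\cE,\cF))=3H$, so $\det\cF\otimes(\det\cE)^{-1}\cong\cO_X(1)$. Lemma~\ref{lem:division}(b) gives $\Hom(\cF,\cE)=0$ and $\dim\Hom(\cE,\cF)\le3$. Passing to double duals is injective on maps, so $\Hom(\cF_0,\cE_0)=0$, and $\Ext^2(\cE_0,\cF_0)=0$ by Serre duality. Hence $\dim\Hom(\cE,\cF)\ge\dim\Hom(\cE_0,\cF_0)\ge3$.
\end{proof}

\section{Aronhold presentations} \label{sec:presentations}

Keep the notation of \S\ref{sec:twisted}. Let $V$ be the $36$-dimensional space of pairs $(f,h)$, where $f(x,y)$ has bidegree $(1,3)$ and $h(x)$ is a quadratic form. Viewing $f$ as a cubic in $y$, we get forms $S(f)$ and $T(f)$ in $x$ of degrees $4$ and $6$.

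\begin{definition}
An \df{Aronhold presentation} of $F$ is a pair $(f,h)\in V$ such that
\[
F=h^3+S(f)h+T(f).
\]
For $g\in\GL_3$, replacing $(f,h)$ by $(f(x,gy),\det(g)^2h)$ multiplies the right side by $\det(g)^6$. Two presentations of $F$ are \df{equivalent} if they are related in this way by some $g$ with $\det(g)^6=1$.
\end{definition}

Let $(f,h)$ be a presentation of $F$, and let $\widehat X\subset\bA^4\setminus 0$ be the punctured cone over $X$. Consider the $\bG_m$-equivariant map
\[
\widehat X\to Z,\qquad (x,z)\mapsto (f(x,-),\,h(x),\,z).
\]
The equation of $Z$ pulls back to $z^2-F$, whose differential vanishes nowhere on $\widehat X$. So the image lies in the smooth locus of $Z$, which is $Z^{\rm s}$ by Lemma~\ref{lem:stable}. We get a morphism
\[
\mu_{f,h}\colon X\to M
\]
together with an isomorphism $\mu_{f,h}^*\cL\cong\cO_X(1)$. Let $\alpha_{f,h}$, $\cE$, $\cF$ be the pullbacks of $\alpha_M$, $\cE_M$, $\cF_M$. Then $\cEnd(\cE)$ is an Azumaya algebra of degree $3$ on $X$, and the universal maps pull back to a triple of maps $\cE\to\cF$ whose invariants are $(f,h,z)$.

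\begin{lemma} \label{lem:chern}
We have $\Delta(\cE)=\Delta(\cF)=16$, and $\bar c_1(\cE)=b_{f,h}+H$ for a vector $b_{f,h}\in P(X)$ of type $-1$.
\end{lemma}

\begin{proof}
Pull back the identity of Lemma~\ref{lem:K-theory} to $X$ and take $\ch_2$. By \eqref{eqn:RR}, the left side gives
\[
\tfrac32\big(2-\Delta(\cE)-\Delta(\cF)\big)+\Delta(\cE)+\Delta(\cF),
\]
and the right side gives $(10+4+9-36)H^2/2=-13$. So $\Delta(\cE)+\Delta(\cF)=32$.

Transposition of matrices induces an involution $\tau$ of $M$ with $\tau^*\cEnd(\cE_M)\cong\cEnd(\cF_M^*)$. By Lemma~\ref{lem:transpose}, $\tau\circ\mu_{f,h}=\mu_{f,h}\circ\iota$. So $\Delta(\cE)=\Delta(\cF)$, and both are $16$.

Now write $\bar c_1(\cE)=b+kH$ with $b\in P(X)$ and $k\in\bF_3$. Then $\bar c_1(\cF)=b+(k+1)H$, and \eqref{eqn:congruence} gives
\[
b^2+2k^2=1=b^2+2(k+1)^2
\]
in $\bF_3$. Hence $k=1$ and $b^2=-1$.
\end{proof}

\begin{lemma} \label{lem:equivalent}
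If $(f',h')$ is obtained from $(f,h)$ by $g\in\GL_3$ with $\det(g)^3=\pm1$, then $b_{f',h'}=\pm b_{f,h}$, with the same sign.
\end{lemma}

\begin{proof}
Substitution by $g$ commutes with $G$, so it induces an automorphism of $M$ which preserves the torsor $R^{\rm s}\to M$. By \eqref{eqn:subst}, this automorphism carries $\mu_{f,h}$ to $\mu_{f',h'}$ if $\det(g)^3=1$, and to $\mu_{f',h'}\circ\iota$ if $\det(g)^3=-1$. Finally, $\iota$ acts by $-1$ on $P(X)$.
\end{proof}

So an equivalence class of presentations determines a line of type $-1$ in $P(X)$. When $\Pic(X)=\bZ H$, this line is the subgroup of $\Br(X)$ generated by $\alpha_{f,h}$; in particular, $\alpha_{f,h}$ has order $3$. The next two propositions say that the construction can then be reversed. Each is proved in its own subsection.

\begin{proposition} \label{prop:existence}
Suppose that $\Pic(X)=\bZ H$. Every $\alpha\in\Br(X)$ of order $3$ and type $-1$ is equal to $\alpha_{f,h}$ for some Aronhold presentation $(f,h)$ of $F$.
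\end{proposition}

\begin{proposition} \label{prop:uniqueness}
Suppose that $\Pic(X)=\bZ H$. If two Aronhold presentations of $F$ satisfy $\alpha_{f',h'}=\pm\alpha_{f,h}$, then they are equivalent.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:existence}}

Take $\cE,\cF$ as in Corollary~\ref{cor:pair}. Choose a basis $\phi_0,\phi_1,\phi_2$ of $\Hom(\cE,\cF)$ and an isomorphism $\det\cF\otimes(\det\cE)^{-1}\cong\cO_X(1)$. The pair $(\cE,\cF)$ defines a $G$-torsor over $X$, and $\phi$ is an equivariant map from this torsor to $R$. Evaluating the invariants of Theorem~\ref{thm:DD} on $\phi$, we get a cubic $f$ in $y$ with coefficients in $\rH^0(X;\cO_X(1))$, and sections $h$ of $\cO_X(2)$ and $w$ of $\cO_X(3)$. Thus $(f,h)\in V$, and
\begin{align} \label{eqn:w}
w^2=h^3+S(f)h+T(f).
\end{align}

For each $y\neq0$, the map $\phi(y)$ is nonzero, so the linear form $f(-,y)=\det\phi(y)$ is nonzero by Lemma~\ref{lem:division}(a). In other words, the cubics $f(x,-)$ form a linear system without base points. By Bertini's theorem, $f(x,-)$ defines a smooth curve for $x$ in a dense open subset of $\bP^2$. Let $X^\circ\subset X$ be the preimage of this subset. By Lemma~\ref{lem:stable}(a), $\phi$ is stable at every point of $X^\circ$. So $(f,h,w)$ defines a morphism $\mu\colon X^\circ\to M$, and over $X^\circ$ our $G$-torsor is the pullback of $R^{\rm s}\to M$. In particular,
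\begin{align} \label{eqn:pullback}
\alpha|_{X^\circ}=\mu^*\alpha_M.
\end{align}

Write $w=c(x)+\lambda z$, where $c$ is a cubic form and $\lambda\in\bC$. By \eqref{eqn:w}, $w^2$ is a form in $x$, so $\lambda c=0$. Suppose that $\lambda=0$. Then $\mu\circ\iota=\mu$, so $\iota^*\alpha=\alpha$ on $X^\circ$ by \eqref{eqn:pullback}, and hence on $X$. This is impossible, since $\iota^*\alpha=-\alpha$ and $\alpha$ has order $3$.

So $w=\lambda z$ with $\lambda\ne0$. Rescaling the chosen isomorphism with $\cO_X(1)$ replaces $(f,h,w)$ by $(tf,t^2h,t^3w)$, so we may arrange that $w=z$. Then \eqref{eqn:w} says that $(f,h)$ is a presentation of $F$, and $\mu$ is the restriction of $\mu_{f,h}$. By \eqref{eqn:pullback}, the classes $\alpha$ and $\alpha_{f,h}$ agree on $X^\circ$, so they are equal. \qed

\subsection{Proof of Proposition~\ref{prop:uniqueness}}

By Lemma~\ref{lem:equivalent} with $g=-1$, we may replace $f'$ by $-f'$ if necessary and assume that $b_{f',h'}=b_{f,h}$. Let $(\cE,\cF,\phi)$ and $(\cE',\cF',\phi')$ be the bundles and triples of maps given by the two presentations. All four bundles are twisted by the same class of order $3$, and we represent them using the same cocycle.

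Write $\det\cE'\otimes(\det\cE)^{-1}\cong\cO_X(e)$. By Lemma~\ref{lem:chern}, $\bar c_1(\cE')=\bar c_1(\cE)$, so $3$ divides $e$. Tensoring both $\cE'$ and $\cF'$ with $\cO_X(-e/3)$ does not change the invariants of $\phi'$, so we may assume that $e=0$. Then $\det\cF'\otimes(\det\cF)^{-1}$ is trivial as well.

We now use Mukai's argument for the uniqueness of rigid bundles \cite[\S 3]{mukai1}. By \eqref{eqn:RR} and Lemma~\ref{lem:chern}, $\chi(\cE,\cE')=18-16=2$. By Serre duality, there is a nonzero map $\cE\to\cE'$ or $\cE'\to\cE$. Its determinant is a constant, which is nonzero by Lemma~\ref{lem:division}(a). So $\cE\cong\cE'$, and in the same way $\cF\cong\cF'$. Use these isomorphisms to identify the bundles. After rescaling the second one, the two isomorphisms $\det\cF\otimes(\det\cE)^{-1}\cong\cO_X(1)$ agree.

Since $w_\phi=z$ is nonzero, the maps $\phi_0,\phi_1,\phi_2$ are linearly independent. By Lemma~\ref{lem:division}(b), they form a basis of $\Hom(\cE,\cF)$. The same is true for $\phi'$, so $\phi'=\phi\circ g$ for some $g\in\GL_3$. By \eqref{eqn:subst},
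\[
(f',h',z)=\big(f(x,gy),\ \det(g)^2h,\ \det(g)^3z\big).
\]
So $\det(g)^3=1$, and the presentations are equivalent. \qed

\section{Moduli and rationality} \label{sec:moduli}

\begin{theorem} \label{thm:main}
Let $F$ be a ternary sextic defining a smooth curve, and suppose that the K3 surface $X$ given by $z^2=F$ has Picard rank $1$. Then $(f,h)\mapsto\langle\alpha_{f,h}\rangle$ is a bijection from the set of equivalence classes of Aronhold presentations of $F$ to the set of subgroups of $\Br(X)$ of order $3$ and type $-1$. Both sets have
\[
3^{10}(3^{10}-1)/2=1{,}743{,}362{,}676
\]
elements.
\end{theorem}

\begin{proof}
The map is well-defined by Lemmas~\ref{lem:chern} and~\ref{lem:equivalent}, surjective by Proposition~\ref{prop:existence}, and injective by Proposition~\ref{prop:uniqueness}. The count is Lemma~\ref{lem:count}.
\end{proof}

Let $\cU$ be the moduli space of smooth plane sextics with no nontrivial projective automorphism. It is a dense open subset of the moduli space of K3 surfaces of degree $2$. A point of $\cU$ determines $(X,H)$ up to an isomorphism which is unique up to $\iota$, and $\iota$ preserves every line in $P(X)$. So the lines of type $-1$ form a finite covering space $\cB\to\cU$, which is algebraic by the Riemann existence theorem. A very general point of $\cU$ has Picard rank $1$, and we call $\cB$ the moduli space of K3 surfaces of degree $2$ with a Brauer subgroup of order $3$ and type $-1$.

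The group $\Gamma=\GL_3\times\GL_3$ acts on $V$ on the right: the element $(g',g)$ sends $(f,h)$ to $(f(g'x,gy),\det(g)^2h(g'x))$.

\begin{corollary} \label{cor:birational}
$\cB$ is irreducible, and $\bC(\cB)=\bC(V)^\Gamma$. The count of presentations in Theorem~\ref{thm:main} holds for all $F$ in a dense Zariski open set of sextics.
\end{corollary}

\begin{proof}
Let $V^\circ\subset V$ be the open set of pairs whose sextic defines a point of $\cU$. The class $b_{f,h}+H$ is the pullback of a fixed class in $\rH^2(M;\bZ/3)$, so the line spanned by $b_{f,h}$ varies continuously. This gives a continuous $\Gamma$-invariant lift $\Psi\colon V^\circ\to\cB$ of the morphism $V^\circ\to\cU$. Since $\cB\to\cU$ is finite \'etale, $\Psi$ is a morphism.

By Theorem~\ref{thm:main}, the fiber of $\Psi$ over any point of Picard rank $1$ consists of exactly one $\Gamma$-orbit. These points include the very general point of each component of $\cB$. So $\Psi$ is dominant and $\cB$ is irreducible. By Rosenlicht's theorem, a dense invariant open subset of $V^\circ$ has a geometric quotient. The induced map from this quotient to $\cB$ has degree $1$, so it is birational. Finally, the set of points of $\cB$ whose fiber is a single orbit is constructible and dense, so it contains the preimage of a dense open subset of $\cU$. This gives the last statement.
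\end{proof}

To study $\bC(V)^\Gamma$, let $\Gr$ be the $21$-dimensional Grassmannian of nets of cubics in $y$.

\begin{lemma} \label{lem:free}
A general point of $\Gr$ has trivial stabilizer in $\PGL_3$.
\end{lemma}

\begin{proof}
A nontrivial algebraic subgroup of $\PGL_3$ contains an element $g\ne1$ which has finite order or is unipotent. Such elements form countably many conjugacy classes, each of dimension $\le6$. We show that the fixed locus of $g$ in $\Gr$ has dimension $\le11$. Since $6+11<21$, a very general point then has trivial stabilizer, and the lemma follows by constructibility.

Suppose that $g$ has finite order. Diagonalize it so that $y_0$ and $y_1$ have different eigenvalues. In each of the pairs
\[
\{y_0^3,\ y_0^2y_1\},\quad \{y_0y_1^2,\ y_1^3\},\quad \{y_0^2y_2,\ y_0y_1y_2\},\quad \{y_0y_2^2,\ y_1y_2^2\}
\]
the two monomials have different eigenvalues. So the eigenspaces on cubics have dimensions $n_i\le6$, with $\sum n_i=10$. A component of the fixed locus has dimension $\sum k_i(n_i-k_i)$ with $\sum k_i=3$. This is at most $9$, $11$ or $7$ when the nonzero $k_i$ are $(3)$, $(2,1)$ or $(1,1,1)$, respectively.

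Suppose that $g$ is unipotent. Its Jordan type on cubics is $(4,3,2,1)$ or $(7,3)$, so it has at most $4$ Jordan blocks on any quotient. An invariant net has a complete invariant flag, and each of the $3$ steps of this flag is chosen in a projective space of dimension $\le3$. So the fixed locus has dimension $\le9$.
\end{proof}

\begin{theorem} \label{thm:rational}
The moduli space $\cB$ is rational.
\end{theorem}

\begin{proof}
We use the no-name lemma \cite[\S 3]{CS}: if $W,W'$ are representations of a linear algebraic group, and a general point of $W$ has trivial stabilizer, then the field of invariants of $W\oplus W'$ is purely transcendental of degree $\dim W'$ over that of $W$.

Put $K=\bC(\Gr)^{\PGL_3}$. The subgroup of scalars $(t^{-3},t)\in\Gamma$ acts trivially on $V$. By Lemma~\ref{lem:free}, the quotient of $\Gamma$ by this subgroup acts with trivial general stabilizer on the space of forms $f$, and the field of invariants is $K$. The conic $h$ has $6$ coefficients, so by Corollary~\ref{cor:birational},
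\[
\bC(\cB)\cong K(t_1,\dots,t_6).
\]

Let $N\subset\PGL_3$ be the normalizer of the diagonal torus. By Lemma~\ref{lem:free}, the generic fiber of the rational quotient map of $\Gr$ is a $\PGL_3$-torsor over $K$. Its quotient by $N$ has function field $\bC(\Gr)^N$, and is the variety of maximal tori of the corresponding twisted form of $\PGL_3$. This variety has dimension $6$, and it is $K$-rational by a theorem of Chevalley \cite{chevalley}. Hence
\[
\bC(\cB)\cong\bC(\Gr)^N.
\]

Let $U$ be the span of $y_0^3,y_1^3,y_2^3$, and let $U'$ be the span of the other $7$ monomials. Both are preserved by $N$, so $\Gr$ is equivariantly birational to the representation $\Hom(U,U')$. Let $W$ be the subrepresentation spanned by the $6$ elementary maps $y_i^3\mapsto y_i^2y_j$ with $i\ne j$. It is a direct summand, and it is isomorphic to the space of $3\times3$ matrices $(u_{ij})$ with zero diagonal, with $N$ acting by conjugation. The torus acts freely where all of the off-diagonal entries are nonzero, and the Weyl group permutes the three products $u_{ij}u_{ji}$ faithfully. So a general point of $W$ has trivial stabilizer, and
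\[
\bC(\Gr)^N\cong\bC(W)^N(t_1,\dots,t_{15}).
\]

On the other hand, consider pairs of $3\times3$ matrices under simultaneous conjugation. Diagonalizing the first matrix, and splitting off the diagonal of the second, gives
\[
\bC(\Mat_3\oplus\Mat_3)^{\PGL_3}\cong\bC(\bC^3\oplus\bC^3\oplus W)^N\cong\bC(W)^N(t_1,\dots,t_6).
\]
Formanek \cite{formanek} proved that this field is purely transcendental over $\bC$. We obtain $\bC(\cB)$ from it by adjoining $9$ more variables, so $\cB$ is rational.
\end{proof}

\begin{remark}
With the normalization \eqref{eqn:ST}, the invariants $h_\phi$ and $w_\phi$ have rational coefficients, and the torsor $R^{\rm s}\to M$ is defined over $\bQ$. So if $f$ and $h$ have coefficients in a subfield of $\bC$, and $h^3+S(f)h+T(f)$ defines a smooth curve, then both $X$ and the Azumaya algebra $\cEnd(\cE)$ are defined over that subfield.
\end{remark}

\end{document}
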